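\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}^{+}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\RG}{R\Gamma}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{es}[teo]{Example}
\newtheorem{oss}[teo]{Remark}

\title{\sc A short proof of the microsupport estimate\\ for multi-microlocalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Honda, Prelli and Yamazaki which bounds the
microsupport of a multi-microlocalized sheaf by a multi-normal cone. The bound is obtained
by propagation along one convex cone, with no estimate for characteristic operations.
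The ambient spaces are identified without computing any change of coordinates.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

To specialize a sheaf $F$ along a submanifold, one dilates the normal directions and passes
to the limit. The Fourier--Sato transform of the result is the microlocalization of $F$.
Kashiwara and Schapira showed that the microsupport of both objects lies in the normal cone
of $\MS(F)$ along the conormal bundle \cite[Theorem 6.4.1]{KS90}.

Several submanifolds were treated at once by Delort \cite{De96}, for normal crossings, and
by Schapira and Takeuchi \cite{ST94}, for a nested pair. Honda and Prelli \cite{HP} defined
a specialization $\nu_\chi$ along a class of families $\chi=\{M_1,\dots,M_\ell\}$ containing
both configurations. Honda, Prelli and Yamazaki \cite{HPY} then studied its iterated
Fourier--Sato transform $\mu_\chi$. Their main theorem, which generalizes an estimate of
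Koshimizu and Takeuchi \cite{KT01}, reads
\[
\MS(\nu_\chi(F))=\MS(\mu_\chi(F))\subset C_{\chi^*}(\MS(F)),
\qquad \chi^*=\{T^*_{M_1}X,\dots,T^*_{M_\ell}X\}.
\]
It includes a canonical identification of the three spaces in which these sets lie
\cite[Theorems 3.3 and 3.6]{HPY}. Sakamoto's recent extension to strongly regular
subanalytic sheaves \cite{Sa26} is deduced from it.

The only earlier proof known to us is the original one. There the spaces are identified by
computing their transition functions through Jacobian matrices and Taylor expansions. The
inclusion is obtained from two estimates in Chapter VI of \cite{KS90}, one for the direct
image by an open embedding and one for a characteristic inverse image, followed by
extraction from a double sequence. In \cite{KS90} the second estimate is itself derived
from the case $\ell=1$ of the theorem.

We replace both steps. Away from the special fibres of the deformation, the required
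identification is division of covectors by $t_1\cdots t_\ell$, so it is canonical by
continuity. For the inclusion, we propagate along a cone $\gamma\times\{0\}$ which has no
component in the deformation parameters $t$. Such a propagation never meets the boundary of
$\{t_1,\dots,t_\ell>0\}$ and imposes no condition on the covector dual to $t$. It makes
certain cohomology groups vanish before the limit $t\to0$ is taken, and therefore also in the
limit. We use nothing from Chapter VI of \cite{KS90}, so the case $\ell=1$ is proved along
with the others. The equality of the two microsupports follows, as in \cite{HPY}, from the
invariance of microsupport under the Fourier--Sato transform.

The ideas have the following antecedents. Cutting off a sheaf by a difference of
$\gamma$-open sets is a technique of \cite[\S\S\,5.1--5.2]{KS90}. Carrying a fixed vanishing
test through a limit is the method of \cite[\S\,4]{KS03} for ind-sheaves and of Guillermou
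and Viterbo \cite[\S\,3]{GV} for sums and products. Microsupport bounds for real nearby
cycles are used by Nadler and Shende \cite{NS}. Proposition \ref{prop:limit} below is a bound
of this kind and is implicit in \cite{HPY}; what we contribute is its direct proof. For one
submanifold, the link between the deformation of $T^*X$ and a relative cotangent bundle is
classical; see for instance \cite[\S\,4]{CM}.

Section 1 contains the definitions, and Section 2 states the results of \cite{KS90} which we
use. The proof is given in Section 3.

\section{Multi-microlocalization: a review}

In this section we describe the objects which occur in the statement of the theorem. Their
construction is due to \cite{HP} and \cite{HPY}.

\subsection{Notations}

Let $k$ be a field, $\RP=(0,\infty)$, and $X$ a real analytic manifold of dimension $n$.
Let $\chi=\{M_1,\dots,M_\ell\}$ be a family of closed submanifolds with intersection $M$.
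We call a chart $V\subset\R^n$ of $X$ \emph{adapted} if
\[
M_j\cap V=\{x\in V;\ x_i=0 \text{ for } i\in I_j\}\qquad(1\le j\le\ell)
\]
for some subsets $I_j\subset\{1,\dots,n\}$. The family is \emph{simultaneously linearizable}
if such charts cover $M$. Only a neighborhood of $M$ matters below, so we may then suppose
that they cover $X$.

The hypotheses H1, H2 and H3 of \cite{HPY} enter only through their local form:
\begin{itemize}
\item[(H)] $M$ is covered by adapted charts in which any two of the sets $I_j$ are disjoint
or strictly nested, and in which each set
$\hat I_j:=I_j\setminus\bigcup_{I_m\subsetneq I_j}I_m$ is non-empty.
\end{itemize}
In such a chart we put $x^{(j)}=(x_i)_{i\in\hat I_j}$, and $x^{(0)}$ denotes the remaining
coordinates.

\subsection{Multi-normal deformation}

Let $\chi$ be simultaneously linearizable. Successive normal deformations along its members
give a manifold $\widetilde X$ with maps $p\colon\widetilde X\to X$ and
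$t\colon\widetilde X\to\R^\ell$. Over an adapted chart $V$ they are described by
\begin{equation}\label{eq:a}
\begin{gathered}
p^{-1}(V)=\{(x,t)\in\R^n\times\R^\ell;\ a_tx\in V\},\\
p(x,t)=a_tx,\qquad (a_tx)_i:=\Bigl(\prod_{j:\,i\in I_j}t_j\Bigr)x_i .
\end{gathered}
\end{equation}
Put $S_\chi=\{t=0\}$ and $\Omega_\chi=\{t\in(\RP)^\ell\}$. The multi-normal cone of
$A\subset X$ is
\[
C_\chi(A)=S_\chi\cap\overline{p^{-1}(A)\cap\Omega_\chi}.
\]

In $T^*V$, the conormal bundle $T^*_{M_j}X$ has the equations $x_i=0$ $(i\in I_j)$ and
$\xi_i=0$ $(i\notin I_j)$. The construction therefore applies to the family $\chi^*$ in
$T^*X$ and defines $\widetilde{T^*X}$, $S_{\chi^*}$ and $C_{\chi^*}$. The projection
$q\colon\widetilde{T^*X}\to T^*X$ is
\[
q(x,\xi,t)=(a_tx;\,b_t\xi),\qquad
(b_t\xi)_i:=\Bigl(\prod_{j:\,i\notin I_j}t_j\Bigr)\xi_i .
\]
The diagonal matrices $a_t$ and $b_t$ satisfy
\begin{equation}\label{eq:ab}
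a_tb_t=b_ta_t=t_1\cdots t_\ell\cdot\mathrm{id}.
\end{equation}

\begin{es}
Take $X=\R^2$ and $\ell=2$.
\begin{enumerate}
\item (Majima) If $I_1=\{1\}$ and $I_2=\{2\}$, then $a_t=\operatorname{diag}(t_1,t_2)$ and
$b_t=\operatorname{diag}(t_2,t_1)$.
\item (Takeuchi) If $I_1=\{1,2\}$ and $I_2=\{2\}$, then
$a_t=\operatorname{diag}(t_1,t_1t_2)$ and $b_t=\operatorname{diag}(t_2,1)$.
\end{enumerate}
\end{es}

\subsection{The functors}

The multi-specialization of $F\in D^b(k_X)$ is
\[
\nu_\chi(F)=(\RG_{\Omega_\chi}p^{-1}F)|_{S_\chi}.
\]
Under (H), $S_\chi$ is a fibre product $S_1\times_M\dots\times_MS_\ell$ of vector bundles
over $M$, where $S_j$ has linear fibre coordinates $x^{(j)}$ \cite[\S\,1]{HP}. Let
$S^*_\chi=S_1^*\times_M\dots\times_MS_\ell^*$, and let $\wedge_j$ be the Fourier--Sato
transform in the $j$-th factor, the fibre product of the other factors serving as the base.
The multi-microlocalization is
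\[
\mu_\chi(F)=\nu_\chi(F)^{\wedge_1\cdots\wedge_\ell}\in D^b(k_{S^*_\chi}).
\]
In \cite{HPY} both functors are also defined for subanalytic sheaves. The microsupport
theorem concerns $F\in D^b(k_X)$, where they are given by the formulas above.

\section{Microsupport: a review}

In this section we list what is needed from \cite{KS90} besides the usual formalism of
sheaves and the fact that a microsupport is closed and conic.

Let $E$ be a finite-dimensional real vector space and $\gamma\subset E$ a closed convex cone
with $\gamma\cap(-\gamma)=\{0\}$. Its interior may be empty. Put
\[
\gamma^{\circ a}=\{\xi\in E^*;\ \langle v,\xi\rangle\le0\text{ for all }v\in\gamma\}.
\]
An open set $W\subset E$ is \emph{$\gamma$-open} if $W+\gamma=W$.

\begin{itemize}
\item[(K1)] \emph{Propagation} \cite[Proposition 5.2.1]{KS90}. Let $G\in D^b(k_E)$, and let
$O\subset E$ be open with $\MS(G)\cap(O\times\Int\gamma^{\circ a})=\emptyset$. Let
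$W_0\subset W_1$ be $\gamma$-open sets such that $W_1\setminus W_0\subset O$ and
$(x+\gamma)\setminus W_0$ is compact for all $x\in W_1$. Then the restriction
$\RG(W_1;G)\to\RG(W_0;G)$ is an isomorphism.

\item[(K2)] \emph{The cone test} \cite[Proposition 5.1.1]{KS90}. Suppose that
$\langle v,\xi_0\rangle<0$ for all $v\in\gamma\setminus\{0\}$. If $K\in D^b(k_E)$ has compact
support and $\RG(x+\gamma;K)=0$ for all $x\in E$, then $(x_0;\xi_0)\notin\MS(K)$ for all
$x_0\in E$. (This is the third of the equivalent conditions defining the microsupport, with
the truncating half-space chosen to contain the support of $K$ in its interior.)

\item[(K3)] \emph{Submersions} \cite[Proposition 5.4.5]{KS90}. If $f\colon Y\to X$ is a
submersion and $F\in D^b(k_X)$, then
$\MS(f^{-1}F)=\{(y;{}^t\!df_y(\eta));\ (f(y);\eta)\in\MS(F)\}$.

\item[(K4)] \emph{Conic objects} \cite[\S\,3.7]{KS90}. On a locally compact space with an
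$\RP$-action, an object is conic if its cohomology sheaves are locally constant on the
orbits. For an equivariant map $f$, the functors $f^{-1}$, $Rf_*$ and $Rf_!$ preserve conic
objects.

\item[(K5)] \emph{Fourier--Sato transform} \cite[Proposition 5.5.1, Theorem 5.5.5]{KS90}. Let
$N$ be a vector bundle, with base coordinates $z$ and linear fibre coordinates $x$. The
formula $(z,x;\zeta,\xi)\mapsto(z,\xi;\zeta,-x)$ defines a canonical isomorphism
$T^*N\simeq T^*N^*$. For conic $G\in D^b(k_N)$ it maps $\MS(G)$ onto $\MS(G^\wedge)$. Here
$G^\wedge=R\pi_{2!}\pi_1^{-1}G$, where $\pi_1$ and $\pi_2$ are the projections to $N$ and
$N^*$ from the subset $\{\langle x,\xi\rangle\le0\}$ of their fibre product.
\end{itemize}

\section{Multi-microlocalization and microsupport}

In this section we identify the ambient spaces and then prove the theorem. Both steps use
the identity \eqref{eq:ab}.

\subsection{Geometry}

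\begin{prop}\label{prop:geometry}
Let $\chi$ be simultaneously linearizable. The maps $(x,\xi,0)\mapsto(x;\xi)$, written in
adapted charts, glue to a canonical isomorphism $S_{\chi^*}\simeq T^*S_\chi$.
\end{prop}

\begin{proof}
Let $T^*(\widetilde X/\R^\ell)$ be the relative cotangent bundle of the submersion $t$. Its
restriction to a fibre $\widetilde X_t$ is $T^*\widetilde X_t$. An adapted chart $V$ gives an
isomorphism
\[
\theta_V\colon q^{-1}(T^*V)\to T^*(\widetilde X/\R^\ell)|_{p^{-1}(V)},\qquad
(x,\xi,t)\mapsto\Bigl(x,t;\sum_i\xi_i\,dx_i\Bigr).
\]
If $t_1\cdots t_\ell\ne0$, then $p$ restricts to a diffeomorphism
$p_t\colon\widetilde X_t\to X$, which pulls the covector $(a_tx;b_t\xi)$ back to
$(x;a_tb_t\xi)$. By \eqref{eq:ab},
\[
\theta_V=(t_1\cdots t_\ell)^{-1}\,p_t^*\circ q\qquad\text{on }\{t_1\cdots t_\ell\neq0\}.
\]
The right-hand side involves no chart. Hence two maps $\theta_V$ and $\theta_{V'}$ agree on a
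dense subset of their common domain, and by continuity on all of it. They glue to an
isomorphism $\widetilde{T^*X}\simeq T^*(\widetilde X/\R^\ell)$, which we restrict to $t=0$.
\end{proof}

Under (H), we apply the isomorphism of (K5) to each factor $S_j$ in turn. This gives
canonical isomorphisms over $M$,
\begin{equation}\label{eq:ident}
S_{\chi^*}\simeq T^*S_\chi\simeq T^*S^*_\chi .
\end{equation}
The second one fixes $(x^{(0)};\xi^{(0)})$ and sends $(x^{(j)};\xi^{(j)})$ to
$(\xi^{(j)};-x^{(j)})$ for $j\ge1$. In particular, the coordinates of $S_{\chi^*}$ make it a
vector bundle over $S_\chi$ and also over $S_\chi^*$, namely the cotangent bundle in each
case.

\begin{lem}\label{lem:conic}
Assume \textup{(H)} and let $F\in D^b(k_X)$. For each $j$, the object
$\nu_\chi(F)^{\wedge_1\cdots\wedge_{j-1}}$ is conic for the dilations of the factor $S_j$.
\end{lem}

\begin{proof}
We work over a chart as in (H). For $\lambda>0$ define $c\in(\RP)^\ell$ as follows. Put
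$c_j=\lambda$, put $c_m=\lambda^{-1}$ if $I_m$ is maximal among the members strictly
contained in $I_j$, and put $c_m=1$ otherwise. These maximal members partition
$I_j\setminus\hat I_j$. Hence $a_c$ multiplies $x^{(j)}$ by $\lambda$ and fixes all other
coordinates.

The $\RP$-action $(x,t)\mapsto(a_cx,\,t_1/c_1,\dots,t_\ell/c_\ell)$ thus extends the
dilations of $S_j$ to $\widetilde X$. It preserves $\Omega_\chi$, and $p$ is constant on its
orbits. So $p^{-1}F$ is conic, and by (K4) so is $\nu_\chi(F)$. For $m\ne j$, the projections
defining $\wedge_m$ commute with the dilations of $S_j$, and (K4) applies again.
\end{proof}

\subsection{Estimate of microsupport}

\begin{teo}[Honda--Prelli--Yamazaki]\label{teo:main}
Assume \textup{(H)} and let $F\in D^b(k_X)$. Under the identifications \eqref{eq:ident},
\[
\MS(\nu_\chi(F))=\MS(\mu_\chi(F))\subset C_{\chi^*}(\MS(F)).
\]
\end{teo}

We deduce the inclusion from a local statement in which $\chi$ plays no part. Let $E=\R^n$
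with its Euclidean structure. Write $B(x,r)$ for an open ball, and put
$T_\varepsilon=(0,\varepsilon)^\ell$.

\begin{prop}\label{prop:limit}
Let $G\in D^b(k_{E\times\R^\ell})$, $(x_0;\xi_0)\in T^*E$ and $r>0$. Suppose that $\MS(G)$
contains no point $(x,t;\xi,\tau)$ with
\begin{equation}\label{eq:box}
x\in B(x_0,r),\qquad \xi\in B(\xi_0,r),\qquad t\in T_r .
\end{equation}
Then $(x_0;\xi_0)$ is not in the microsupport of
$G_0:=(\RG_{E\times(\RP)^\ell}\,G)|_{E\times\{0\}}$.
\end{prop}

\begin{proof}
We may take $x_0=0$. The case $\xi_0=0$ is allowed throughout. Set
\[
\gamma=\{v;\ \langle v,\xi\rangle\le0\text{ for all }\xi\in B(\xi_0,r)\}
=\{v;\ \langle v,\xi_0\rangle\le-r|v|\}.
\]
This is a closed convex cone, and $\langle v,\xi_0\rangle<0$ on $\gamma\setminus\{0\}$. By
the bipolar theorem, $\Int\gamma^{\circ a}=\RP\cdot B(\xi_0,r)$.

\smallskip
(a) \emph{Cut-off.} For $\delta>0$ put
\[
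U=B(0,\delta)+\gamma,\qquad D=\{x;\ \langle x,\xi_0\rangle<-\delta\},\qquad Z=U\setminus D.
\]
The sets $U$ and $D$ are $\gamma$-open, and $Z$ is a locally closed neighborhood of $0$. If
$v\in\gamma$ and $x+v\notin D$, then
\[
r|v|\le-\langle v,\xi_0\rangle\le\delta+|x|\,|\xi_0|.
\]
Hence $(x+\gamma)\setminus D$ is compact for every $x$, and we can fix $\delta$ so small that
$Z\subset B(0,r)$. Define
\[
G'=\RG_{Z\times(\RP)^\ell}\,G,\qquad K=G'|_{E\times\{0\}}.
\]
Then $G'$ is supported in $\overline Z\times\R^\ell$, so $K$ has compact support. Moreover
$K\simeq G_0$ on $\Int Z$. By (K2), it suffices to show that $\RG(x+\gamma;K)=0$ for all
$x\in E$.

\smallskip
(b) \emph{Propagation.} We claim that, for every $\gamma$-open set $W\subset E$ and
$0<\varepsilon\le r$,
\begin{equation}\label{eq:vanish}
\RG\bigl(W\times(-\varepsilon,\varepsilon)^\ell;\,G'\bigr)=0 .
\end{equation}
Put $W_1=(W\cap U)\times T_\varepsilon$ and $W_0=(W\cap U\cap D)\times T_\varepsilon$, so
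that $W_1\setminus W_0=(W\cap Z)\times T_\varepsilon$. By the definition of $G'$ there is a
distinguished triangle
\[
\RG\bigl(W\times(-\varepsilon,\varepsilon)^\ell;\,G'\bigr)\to\RG(W_1;G)\to\RG(W_0;G)
\xrightarrow{+1}.
\]
Identify $T_\varepsilon$ with $\R^\ell$ by a diffeomorphism; this does not change the
components $x$ and $\xi$ of a covector. We apply (K1) to $G|_{E\times T_\varepsilon}$, with
the cone $\gamma\times\{0\}$ and the open set $O=B(0,r)\times T_\varepsilon$. We have
\[
\Int\,(\gamma\times\{0\})^{\circ a}=\bigl(\RP\cdot B(\xi_0,r)\bigr)\times\R^\ell ,
\]
so the condition on $\MS(G)$ holds by the hypothesis and conicity. The sets $W_0$ and $W_1$
are $(\gamma\times\{0\})$-open, and $W_1\setminus W_0\subset O$. For $(x,t)\in W_1$ the set
\[
\bigl((x+\gamma)\times\{t\}\bigr)\setminus W_0=\bigl((x+\gamma)\setminus D\bigr)\times\{t\}
\]
is compact. Thus the second arrow of the triangle is an isomorphism, which proves
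\eqref{eq:vanish}.

\smallskip
(c) \emph{Limit.} Fix $x\in E$ and put
$N_\varepsilon=(B(x,\varepsilon)+\gamma)\times(-\varepsilon,\varepsilon)^\ell$. Since
$\overline Z$ is compact, the traces of the sets $N_\varepsilon$ on
$\overline Z\times\R^\ell$ form a basis of neighborhoods there of the compact set
$((x+\gamma)\cap\overline Z)\times\{0\}$. The cohomology of a compact set is the inductive
limit of that of its neighborhoods, and $G'$ is supported in $\overline Z\times\R^\ell$.
Therefore \eqref{eq:vanish} gives, for all $i$,
\[
H^i(x+\gamma;K)\simeq\varinjlim_{\varepsilon\to0}H^i(N_\varepsilon;G')=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Lemma \ref{lem:conic}, we may apply (K5) to $\wedge_1,\dots,\wedge_\ell$ successively.
This proves the equality.

For the inclusion, take a point $(x_0,\xi_0,0)$ of $S_{\chi^*}$ outside
$C_{\chi^*}(\MS(F))$, lying over an adapted chart $V\subset E$. Over $V$, both sides of the
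inclusion depend only on $F|_V$. Extending $F|_V$ by zero, we may suppose that $X=E$ and
$\widetilde X=E\times\R^\ell$. By the definition of the multi-normal cone, there is $r>0$
such that
\begin{equation}\label{eq:avoid}
(a_tx;\,b_t\xi)\notin\MS(F)\quad\text{whenever \eqref{eq:box} holds.}
\end{equation}

Let $(x,t;\xi,\tau)\in\MS(p^{-1}F)$ with $t\in(\RP)^\ell$. On $\Omega_\chi$ the map $p$ is a
submersion, and its differential in $x$ is the diagonal matrix $a_t$. By (K3), $\xi=a_t\eta$
for some $(a_tx;\eta)\in\MS(F)$. By \eqref{eq:ab}, $b_t\xi=t_1\cdots t_\ell\,\eta$ is a
positive multiple of $\eta$, so $(a_tx;b_t\xi)\in\MS(F)$. In view of \eqref{eq:avoid}, the
point $(x,t;\xi,\tau)$ does not satisfy \eqref{eq:box}. Proposition \ref{prop:limit},
applied to $G=p^{-1}F$, now gives $(x_0;\xi_0)\notin\MS(\nu_\chi(F))$.
\end{proof}

\begin{oss}
Writing the closure in the definition of $C_{\chi^*}$ in terms of sequences gives the form of
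the estimate stated in \cite[Theorem 3.7]{HPY}. Transforming only some of the factors $S_j$
gives the same result for the mixed functors $\nu_{\chi_I}\mu_{\chi_J}$ of that paper.
\end{oss}

\begin{oss}
Condition (H) was needed only for the Fourier--Sato transforms. The isomorphism
$S_{\chi^*}\simeq T^*S_\chi$ and the inclusion
$\MS(\nu_\chi(F))\subset C_{\chi^*}(\MS(F))$ have been proved for every simultaneously
linearizable family.
\end{oss}

\end{document}
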